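\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\renewcommand{\S}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title[Sharp dispersive estimates in negative curvature]{Sharp dispersive estimates on manifolds with asymptotically constant negative curvature}
\author{Claude}
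\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the Schr\"odinger and shifted wave equations on complete simply connected manifolds whose curvature tends to $-1$.

In every dimension $n\ge2$, and for metric perturbations and potentials of any size, the Schr\"odinger kernel obeys the same pointwise bound as on $\H^n$ if and only if there are no conjugate points, finite or at infinity, and no threshold resonance. The perturbations and their derivatives need only be bounded by a decreasing function $w(r)$ with $\int rw(r)\dd r<\infty$. The result fails for $w\sim r^{-2}/\log r$.

For the small integrable perturbations of $\H^3$ considered by Beceanu, we prove under the same hypotheses that waves decay at the optimal rate $1/\sinh t$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setup}
Let $(\mc M,g)$ be a complete simply connected Riemannian manifold of dimension $n\ge2$. Write its curvature tensor as $\Rm=\Rm_0+\Rm_1$, where
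$$
\Rm_0(v_1,v_2)v_3=(v_1\cdot v_3)v_2-(v_2\cdot v_3)v_1
$$
corresponds to constant curvature $-1$. Other negative constants reduce to this one by scaling. For a real potential $V$ let
$$
H=H_0+V,\qquad H_0=-\Delta-\rho^2,\qquad \rho=\frac{n-1}2,\qquad P_+=1_{[0,\infty)}(H).
$$
We estimate the Schr\"odinger propagator $e^{itH}P_+$ and the wave propagator $\cos(t\sqrt H)P_+$.

Fix $o\in\mc M$ and put $|x|=d(o,x)$ and $\jb r=1+|r|$. Our decay condition for large perturbations is that $g$ and $V$ are smooth and
\be\lb{D}
|\nabla^k\Rm_1(x)|+|\nabla^kV(x)|\le C_kw(|x|)\quad(k\ge0),\qquad \int_0^\infty rw(r)\dd r<\infty,
\ee
for some bounded nonincreasing $w$. Only finitely many $k$ will be used.

We say that $\mc M$ has \emph{no conjugate points, even at infinity}, if no nonzero normal Jacobi field along a geodesic has length tending to zero at two distinct points of $[-\infty,\infty]$. This holds in nonpositive curvature, where the length is convex. We say that \emph{zero is regular} if $Hv=0$ has no nonzero solution with $|v(x)|\les e^{-\rho|x|}$.

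For small perturbations we use the norms of \cite{Bec}:
$$
\|f\|_{L^1(\Gamma)}=\sup_{\gamma\text{ geodesic}}\int_\gamma|f|,\qquad \|V\|_{\tilde\K}=\sup_y\int_{\mc M}\frac{|V(x)|\dd x}{\min(1,d(x,y))}.
$$
We also set $q_k=\sum_{i\le k}|\nabla^i\Rm_1|$. Note that $\nabla\Rm_1=\nabla\Rm$.

\subsection{Results}
The first theorem determines when the Schr\"odinger kernel satisfies the bound known on $\H^n$. It has no smallness assumption.

\begin{theorem}\lb{thm1}
Let $n\ge2$ and assume (\ref{D}). The following are equivalent.
\begin{itemize}
\item[(a)] $\mc M$ has no conjugate points, even at infinity, and zero is regular.
\item[(b)] For all $t\ne0$, with $r=d(x,y)$,
\be\lb{kernel}
|e^{itH}P_+(x,y)|\les|t|^{-3/2}\Big(1+\frac{\jb r}{|t|}\Big)^{\frac{n-3}2}\jb re^{-\rho r}.
\ee
\end{itemize}
When they hold, $\|e^{itH}P_+\|_{L^1\to L^\infty}$ is $O(|t|^{-n/2})$ for $|t|\le1$ and $O(|t|^{-3/2})$ for $|t|\ge1$. If moreover $n=3$, then
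\be\lb{wave}
\|\cos(t\sqrt H)P_+f\|_{L^\infty}\les|t|^{-1}\|f\|_{W^{2,1}}.
\ee
Condition (a) holds, with $P_+=I$, if the sectional curvature is at most $-1$ and $V\ge0$.
\end{theorem}

The integral condition in (\ref{D}) is Faddeev's condition from scattering on the line. The theorem fails just beyond it, even for small perturbations.

\begin{proposition}\lb{sharp}
Let $w(r)=[(e+r^2)\log(e+r^2)]^{-1}$. For each small $\epsilon>0$ there is a complete metric of negative curvature on $\R^3$ with $|\nabla^k\Rm_1|\le C_k\epsilon w(|x|)$, for which $H=H_0$ is nonnegative and (a) holds, but $\|e^{itH}\|_{L^1\to L^\infty}$ is not $O(|t|^{-3/2})$ as $|t|\to\infty$.
\end{proposition}

The second theorem concerns exponential decay.

\begin{theorem}\lb{thm2}
Let $n=3$ and let $g$ be of class $C^4$. There is $\epsilon>0$ such that, if
\be\lb{small}
\|q_2\|_{L^1(\Gamma)}+\|q_2\|_{L^1}+\|V\|_{\tilde\K}\le\epsilon,
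\ee
then $H\ge0$ and
$$
\|\cos(t\sqrt H)f\|_{L^\infty}\les\frac1{\sinh|t|}\big(\|f\|_{L^1}+\|\Delta f\|_{L^1}\big).
$$
\end{theorem}

This is the exact rate on $\H^3$, so it cannot be improved.

We leave two questions open. One is the exponential rate for large perturbations, where resonances can intervene. The other is whether the $L^1\to L^\infty$ bound, without the decay in $r$ of (\ref{kernel}), can survive conjugate points at infinity. We do show that it never survives ordinary conjugate points.

\subsection{History of the problem}
On $\H^n$, the bound (\ref{kernel}) is due to Anker and Pierfelice \cite{AnkPie} and to Ionescu and Staffilani \cite{IonSta}, after work of Banica \cite{Ban}. Exponential decay for the shifted wave equation was proved by Tataru \cite{Tat}. Borthwick and Marzuola \cite{BorMar} obtained $L^1\to L^\infty$ decay at large times for large, exponentially decaying potentials on $\H^n$.

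Smooth conformally compact asymptotically hyperbolic metrics satisfy (\ref{D}) with $w=e^{-r}$. For nontrapping metrics of this kind, Chen \cite{Che} derived microlocalized forms of (\ref{kernel}) from the spectral measure of \cite{CheHas}, and noted that the microlocalization is needless without conjugate points. For such metrics and $V=0$, the implication (a)$\Rightarrow$(b) is therefore essentially his. That method requires a smooth compactification, which (\ref{D}) does not provide. For Strichartz and local smoothing estimates see also \cite{SSWZ}, \cite{HSTZ} and \cite{LLOS}.

Conjugate points at infinity appear in \cite{GGSU}. By \cite{EptGra} they can occur in the absence of ordinary ones. The effect of focusing on decay for conic ends is studied in \cite{JiaZha}.

Our starting point is Beceanu's theorem \cite[Theorem 1]{Bec}. It gives $|t|^{-3/2}$ Schr\"odinger decay and (\ref{wave}) when $n=3$, $q_2$ is small in $L^1(\Gamma)\cap L^1$, and $V$ is small in the Kato class. Integrability over $\mc M$ means decay faster than $e^{-2r}$ on average. Theorem \ref{thm1} asks for more derivatives and for pointwise bounds, but it removes the smallness, the restriction on the dimension and the exponential decay, and its conditions are necessary. Under (\ref{small}), Beceanu obtains the wave decay rate $1/\sinh((1-\delta)t)$ for $\delta>0$, with $\epsilon$ depending on $\delta$. Theorem \ref{thm2} gives $\delta=0$ with no further hypothesis.

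From \cite{Bec} we take the plan of building a parametrix from Jacobi fields and summing its errors in an algebra of kernels. The use of Wiener's lemma in such algebras comes from \cite{BecGol}. We also use Hadamard's construction with Riesz distributions \cite{BaGiPf}, the finite rank corrections customary in scattering theory, Kato's uniqueness argument \cite{Kat}, Gaussian beams \cite{Ral}, and an endpoint Sobolev embedding of the type found by Kolyada \cite{Kol}.

\section{Preliminaries}
\subsection{Curvature and Jacobi fields}
Write $w(x)=w(|x|)$. After replacing $w(r)$ by $\sup_{s\le r}e^{(s-r)/2}w(s)$, we may assume that $w>0$ and
\be\lb{slow}
w(z)\le e^{d(x,z)/2}w(x).
\ee

In a parallel normal frame along a unit speed geodesic $\gamma$, Jacobi's equation is $J''=J-\mc A_1J$, with $\mc A_1=\Rm_1(\cdot,\dot\gamma)\dot\gamma$. Let $T(t,s)$ be the matrix solution with data $(0,I)$ at $t=s$. Then $m(t,s)=T(t,s)/\sinh(t-s)$ satisfies
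\be\lb{volterra}
m(t,s)=I-\int_s^t\frac{\mc A_1(u)m(u,s)\dd u}{\coth(t-u)+\coth(u-s)},\qquad s\le t.
\ee

\begin{lemma}\lb{jacobi}
Assume (\ref{D}) and that there are no ordinary conjugate points. Then $w\in L^1(\Gamma)$ and $m$ is bounded uniformly in $\gamma,s,t$. Its inverse is uniformly bounded if and only if there are no conjugate points, even at infinity.
\end{lemma}
\begin{proof}
By the Cartan--Hadamard theorem, all exponential maps are diffeomorphisms and all geodesics minimize. Let $\gamma(0)$ be a point of $\gamma$ nearest to $o$. Then $|\gamma(u)|\ge\max(|u|/2,|\gamma(0)|)$, so $w\in L^1(\Gamma)$.

The Volterra series for (\ref{volterra}) thus converges uniformly for $-\infty\le s\le t\le\infty$. By dominated convergence its sum is continuous in $(\gamma,s,t)$ and tends to $I$ as $|\gamma(0)|\to\infty$. By compactness, $m^{-1}$ is bounded exactly when $m$ is invertible throughout this extended range.

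Since $\mc A_1$ is integrable, Levinson's theorem on asymptotic integration shows that at each end a Jacobi field is either $O(e^{-|u|})$ or of size $e^{|u|}$. The fields vanishing at $s$ are $\sinh(u-s)m(u,s)v$, or $e^um(u,-\infty)v$ if $s=-\infty$. Such a field vanishes at $t>s$ if and only if $m(t,s)v=0$.
\end{proof}

Now use polar coordinates $x=\exp_y(r\omega)$, and regard $\mc A_1$ and $m=m(r,0)$ as endomorphisms of $T_\omega\S^{n-1}$. With $h=m^tm$, $\Theta=\det m$ and $\beta=\Theta'/\Theta$,
\be\lb{polar}
g=dr^2+\sinh^2r\,h,\qquad \Delta=\partial_r^2+(2\rho\coth r+\beta)\partial_r+\sinh^{-2}r\,\Delta_h.
\ee
The volume element is $\sinh^{n-1}r\,\Theta\dd r\dd\omega$, and Jacobi's equation gives
\be\lb{mprime}
m'=-\frac1{\sinh^2r}\int_0^r\sinh^2s\,\mc A_1m\dd s.
\ee
Let $\partial$ denote the covariant derivative of the round sphere.

\begin{lemma}\lb{angular}
Suppose that $\|q_k\|_{L^1(\Gamma)}\les1$, where $k\ge2$. Then
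$$
|\partial_r^l\partial^i\mc A_1|\les e^{ir}q_{i+l}\quad(i+l\le k),\qquad |\partial^im|+|\partial^im'|\les e^{ir}\|q_k\|_{L^1(\Gamma)}\quad(1\le i\le k).
$$
For $r\le1$ one also has $|\partial^2\mc A_1|\les q_1+r^2q_2$.
\end{lemma}
\begin{proof}
In a chart of the sphere choose orthonormal frames at $y$ with last vector $e_n=\omega$, and transport them radially. For a coordinate direction on the sphere, let $J$ be the corresponding Jacobi field and $C$ the matrix of the derivative of the frame along $J$. In components,
\be\lb{frame}
J'=Ce_n,\qquad C'=\Rm(e_n,J),\qquad J(0)=0,\qquad C(0)=O(1).
\ee
The propagator of this linear system is $O(e^{r-s})$ when $\Rm_1=0$, and hence in general by Gronwall's inequality.

The components of any tensor $A$ satisfy, schematically, $\partial A=\nabla A\cdot J+A\cdot C$. Differentiating (\ref{frame}), we find by induction that $\partial^i\Rm_1=O(e^{ir}q_i)$ and $\partial^i(J,C)=O(e^{(i+1)r})$. The same rule applies to $\nabla^l\Rm_1$, which proves the first bound. For the last one, note that $J=O(r)$ when $r\le1$. The bounds on $m$ follow by differentiating (\ref{volterra}) and (\ref{mprime}).
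\end{proof}

\subsection{A convolution inequality}
The next estimate, of the kind called a 3G inequality in potential theory, is the source of the integral condition in (\ref{D}).

\begin{lemma}\lb{threeG}
Suppose $m$ and $m^{-1}$ are bounded, and put $d_z=d(x,z)+d(z,y)$. For $\varpi\ge0$ and $i=0,1$,
$$
\int_{\mc M}\jb{d_z}^ie^{-\rho d_z}\varpi(|z|)\dd z\les\jb{d(x,y)}^ie^{-\rho d(x,y)}\int_0^\infty\jb s\varpi(s)\dd s.
$$
\end{lemma}
\begin{proof}
Take polar coordinates at $o$, and let $\theta$ be the angle between the directions $\omega_x$ and $\omega_y$. The metric lies between two metrics $dr^2+c^2\sinh^2r\dd\omega^2$. For these, $\cosh d=\cosh(r-r')+\sinh r\sinh r'(1-\cos\min(c\theta,\pi))$. Hence
\be\lb{dist}
e^{d(x,y)}\sim e^{|x|+|y|}\big(e^{-\min(|x|,|y|)}+\theta\big)^2.
\ee
Fix $s=|z|$ and put
$$
\delta_x=e^{-\min(|x|,s)},\qquad\delta_y=e^{-\min(|y|,s)},\qquad D=\delta_x+\delta_y+\theta,\qquad d_*=|x|+|y|+2\log D.
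$$
By (\ref{dist}), $d_*\ge d(x,y)-C$, and the integral of $e^{-\rho d_z}$ over the sphere $|z|=s$ is bounded by a multiple of
$$
e^{-\rho(|x|+|y|)}\int_{\S^{n-1}}\frac{d\omega}{(\delta_x+|\omega-\omega_x|)^{n-1}(\delta_y+|\omega-\omega_y|)^{n-1}}\les e^{-\rho d_*}\Big(1+\log\frac{D^2}{\delta_x\delta_y}\Big).
$$
Here we split the sphere according to which bracket is larger; the larger one is $\gtrsim D$.

The last factor is $\les\min(\jb s,\jb{d_*})$. Since $D\ge e^{-s}$, we also have $d_z\le|x|+|y|+2s\le d_*+4s$. The integral of $\jb{d_z}^ie^{-\rho d_z}$ over the sphere is therefore $\les\jb s\jb{d_*}^ie^{-\rho d_*}$, which proves the lemma.
\end{proof}

\subsection{Notations}
\begin{itemize}
\item $A\les B$ means $A\le CB$, with $C$ independent of the center $y$ of polar coordinates. $A\sim B$ means $A\les B\les A$.
\item Primes denote radial derivatives, and $K^t(x,y)=K(y,x)$.
\item $\hat K(\lambda)=\int e^{i\lambda t}K(t)\dd t$. The product $K_1*K_2$ is convolution in $t$ together with composition of kernels. Its unit is $I$.
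\item $R(\lambda)=(H-\lambda^2)^{-1}$ and $R_0(\lambda)=(H_0-\lambda^2)^{-1}$, initially for $\Im\lambda>0$, $\Re\lambda\ne0$.
\item $\chi_+^a(s)=s_+^a/\Gamma(a+1)$, continued analytically in $a$.
\end{itemize}

\section{Large perturbations}
In this section we assume (\ref{D}) and that there are no conjugate points, even at infinity.

\subsection{The approximate sine propagator}
Fix $y$ and put $c=\cosh r$. Use the coordinates $X=\sinh r\,\omega$ and the vector field $Z=X\cdot\partial_X=\tanh r\,\partial_r$. Write $u\in\mc O(f)$ if $|\partial_X^\alpha Z^lu|\les f$ for all $\alpha$ and $l$. For $r\ge1$ this means that $|\partial_r^l\partial^iu|\les e^{ir}f$ for all $i$ and $l$. Let
$$
\mc S=\{u\in\mc O(1)\mid\partial_Xu,\ Zu,\ u/c\in\mc O(w)\}.
$$

\begin{lemma}\lb{symbols}
One has $V\in\mc O(w)$, $|m'|\les w$ and $\Theta^{\pm1/2}-1\in\mc S$. The operator $\Delta$ is a sum of products of one or two of the fields $\partial_X,Z$, with coefficients in $\mc O(1)$. In particular $\Delta\mc S\subset\mc O(w)$.
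\end{lemma}
\begin{proof}
Lemma \ref{angular}, (\ref{mprime}) and (\ref{slow}) give $|\partial^im'|\les e^{ir}w(x)$ for $i\ge0$. Integrating in $r$ gives $|\partial^im|\les e^{ir}w(x)$ for $i\ge1$, and $|m-I|\les e^{r/2}w(x)$. Further radial derivatives are estimated from (\ref{mprime}), and $V$ is treated like $\mc A_1$. By (\ref{polar}), this settles the region $r\ge1$.

For $r\le2$, repeat the proof of Lemma \ref{angular} with the geodesics $\exp_y(sv)$, $0\le s\le1$, differentiating in $v$. The coefficients of the resulting system, and all their $v$-derivatives, differ by $O(w(y))$ from those for $\H^n$. The same then holds for the metric in normal coordinates.
\end{proof}

Put $\xi=\cosh t/\cosh r$, $\vartheta=\xi\partial_\xi$, $\mc Z=2Z+(Z\log\Theta)$ and $\Box=\partial_t^2+H$. A computation from (\ref{polar}) gives
\be\lb{box}
c^\rho\,\Box\big(c^{-\rho}F(\xi)u(x)\big)=\mc DF\cdot c^{-2}u+(\vartheta+\rho)F\cdot\mc Zu+F\cdot(V-\Delta)u,
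\ee
where $\mc D=(\vartheta+\rho)(\vartheta+\rho+1)-\partial_\xi^2$. The distributions $F_k=\chi_+^{k-\rho}(\xi-1)$ satisfy
$$
(\vartheta+\rho)F_k=kF_k+F_{k-1},\qquad\mc DF_k=k(k+1)F_k+2kF_{k-1}.
$$
For $F=F_k$ and $u=u_k$, the right side of (\ref{box}) is thus
$$
F_{k-1}(\mc Z+2kc^{-2})u_k+F_kf_k,\qquad f_k=\big(k(k+1)c^{-2}+k\mc Z+V-\Delta\big)u_k.
$$
We solve $\mc Zu_0=0$ and $(\mc Z+2kc^{-2})u_k=-f_{k-1}$ by
\be\lb{transport}
u_0=\Theta^{-1/2},\qquad u_k=-\frac{\Theta^{-1/2}}{2\tanh^kr}\int_0^r\tanh^{k-1}s\;\Theta^{1/2}f_{k-1}\dd s.
\ee

By Lemma \ref{symbols}, $f_0\in\mc O(w)$. If $f_{k-1}\in\mc O(w)$, then $u_k\in\mc S$. For $r\ge1$ this follows by differentiating (\ref{transport}), using $w\in L^1(\Gamma)$ and (\ref{slow}). For $r\le2$ it follows from the equivalent formula
$$
u_k(X)=-\tfrac12\Theta^{-1/2}c^k\int_0^1(c^{-k}\Theta^{1/2}f_{k-1})(sX)\,s^{k-1}\dd s.
$$
Hence $f_k\in\mc O(w)$ for all $k$.

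Take $N=2n+4$ and $\eta\in C_c^\infty(\R)$ equal to $1$ near $1$. Define
\be\lb{S0}
S_0(t)(x,y)=\frac{1_{t\ge0}}{2(2\pi c)^\rho}\Big(F_0(\xi)u_0+\eta(\xi)\sum_{k=1}^NF_k(\xi)u_k\Big).
\ee
To interpret this at the vertex of the light cone, note that $\xi-1$ equals $(t^2-r^2)/2$ times a smooth positive function with value $1$ at the vertex. So in normal coordinates $1_{t\ge0}F_k$ is a smooth multiple of a Riesz distribution \cite[Section 1.2]{BaGiPf}. It is holomorphic for $\Re k>-1$, and $k1_{t\ge0}F_{k-1}\to(2\pi)^\rho\delta_{(0,y)}$ as $k\to0$.

Continuing (\ref{box}) analytically in $k$ and telescoping, we obtain
\be\lb{E}
\Box S_0=I-E,\qquad E=1_{t\ge0}\,c^{-\rho}\sum_iG_i(\xi)e_i(x,y).
\ee
Up to constants, the terms of this finite sum are $(1-\eta)F_0f_0$, $\eta F_Nf_N$, and, for $1\le k\le N$, $[\mc D,\eta]F_k\cdot c^{-2}u_k$ and $(\vartheta\eta)F_k\cdot\mc Zu_k$. Every $e_i$ is in $\mc O(w)$. Therefore
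\be\lb{Ebound}
|\partial_t^lE(t)(x,y)|\les w(x)e^{-\rho t}1_{t\ge r},\qquad l\le n+3.
\ee

We need two descriptions of $S_0$. First put $p=(t^2-r^2)/\jb r$. For $p\ge0$ one has $\partial_p\xi\sim\xi\jb r/\jb t$, $|\partial_p^l\xi|\les\xi$ and $\xi\sim e^{t-r}$, while $p\les\jb{t-r}^2$. Thus for $t>0$
\be\lb{conormal}
S_0=c^{-\rho}\sum_{k=0}^N\chi_+^{k-\rho}(p)\psi_k(p),
\ee
where the $\psi_k$ are Schwartz functions on $[0,\infty)$, uniformly in $x$ and $y$.

Second, let $\phi(t)=e^{-t}\chi_+^{n+1}(t)$, so that $(1+\partial_t)^{n+2}\phi=\delta_0$. Then
\be\lb{smoothed}
|\phi*S_0(t)(x,y)|\les(1+r^{1-n})e^{-\rho r}e^{-(t-r)/4}1_{t\ge r}.
\ee
For $r\ge1$ this is immediate from (\ref{S0}). For $r\le1$, split $S_0$ smoothly into parts supported in $t\ge2r$ and in $t\le3r$. The first is a function of size $O(r^{1-n}e^{-\rho t})$. The second, in the variable $t/r$, is $r^{1-n}$ times a bounded family of distributions of order at most $n$.

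\subsection{Outgoing solutions}
In polar coordinates at $o$, let $a=\sinh^{n-1}r\,\Theta$. Lemma \ref{symbols} and (\ref{polar}) give
\be\lb{W}
W:=a^{1/2}H(a^{-1/2})=O(w)\qquad(r\ge1).
\ee

\begin{lemma}\lb{rellich}
Let $\lambda\in\R\setminus\{0\}$. If $|v|\les e^{-\rho|x|}$, $v=\hat E(\lambda)^tv$ and $(H-\lambda^2)v=0$, then $v=0$.
\end{lemma}
\begin{proof}
Fix $\omega$ and let $y_s=\exp_o(s\omega)$. We first show that $U(s,\omega)=e^{(\rho-i\lambda)s}v(y_s)$ converges as $s\to\infty$.

By Lemma \ref{symbols}, all powers of $\Delta$ applied to $d(\cdot,y_s)-s$, $\Theta(\cdot,y_s)$ and $u_k(\cdot,y_s)$ are locally bounded as $s\to\infty$. For these functions, pointwise convergence therefore implies convergence in $C^\infty_{loc}$. The first converges by monotonicity in $s$. Hence $\beta(\cdot,y_s)$ converges, and so do the geodesics from a fixed $x$ to $y_s$. Now $\log\Theta$ and, by (\ref{transport}), the $u_k$ are given by integrals along these geodesics with integrands $O(w)$. They converge by induction on $k$ and dominated convergence. So do the $e_i$ in (\ref{E}).

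Moreover $e^{-i\lambda r}\int_0^\infty e^{i\lambda t}G_i(\xi)\dd t\to\int_0^\infty e^{i\lambda t}G_i(e^t)\dd t$ as $r\to\infty$. Thus $e^{(\rho-i\lambda)s}\hat E(\lambda)(x,y_s)$ converges boundedly for $x$ in compact sets. By Lemma \ref{threeG}, large $|x|$ contribute uniformly little to
$$
U(s,\omega)=\int e^{(\rho-i\lambda)s}\hat E(\lambda)(x,y_s)v(x)\dd x.
$$
This proves that $U$ converges.

Elliptic estimates bound $U'$ and $U''$, so $U'\to0$ for each $\omega$. Green's formula on $B(o,s)$ gives
$$
\int_{\S^{n-1}}\big(\lambda|U|^2+\Im\bar UU'\big)\Theta\dd\omega=0.
$$
Consequently $u=a^{1/2}v$ satisfies $\|u\|+\|u'\|\to0$ as $r\to\infty$, the norm being that of $L^2(\S^{n-1})$.

We finish with Kato's argument. Let $L_r$ be the operator on $L^2(\S^{n-1})$ with quadratic form $\ell_r(u)=\sinh^{-2}r\int|\partial u|_h^2\dd\omega$. Then $u''=(L_r+W-\lambda^2)u$. Since $m'\to0$, the forms satisfy $\partial_r\ell_r\le-\ell_r$ for large $r$. So for large $r$ the energy $\mc E=\|u'\|^2+\lambda^2\|u\|^2-\ell_r(u)$ obeys
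$$
\mc E'\ge\ell_r(u)-Cw\,(\mc E+\ell_r(u))\ge-Cw\,\mc E.
$$
As $w$ is integrable and $\limsup\mc E\le0$, we get $\mc E\le0$ for all large $r$.

Next let $\tilde u=r^ku$ and
$$
\mc E_k=\|\tilde u'\|^2+\Big(\lambda^2-\frac1r+\frac{k(k+1)}{r^2}\Big)\|\tilde u\|^2-\ell_r(\tilde u).
$$
Since $rW$ is bounded, there is $r_0$ such that for $r\ge r_0$ and all large $k$
$$
(r^2\mc E_k)'\ge(4k+2)r\|\tilde u'\|^2+(2r\lambda^2-1)\|\tilde u\|^2-Cr\|\tilde u\|\|\tilde u'\|\ge0.
$$
Suppose $u(r_1)\ne0$ for some $r_1\ge r_0$. Then for some large $k$ we have $\mc E_k>0$ at $r_1$, hence on $[r_1,\infty)$. However,
$$
r^{-2k}\mc E_k=\mc E+\frac kr(\|u\|^2)'+\Big(\frac{k(2k+1)}{r^2}-\frac1r\Big)\|u\|^2,
$$
and $(\|u\|^2)'\le0$ at arbitrarily large $r$. This is a contradiction. So $v$ vanishes outside a ball, and then everywhere by unique continuation.
\end{proof}

\subsection{The sine propagator}
Let $\V$ be the space of kernels with
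$$
\|K\|_\V=\sup_{x,y}\,e^{\rho r}\int_\R\Big(1+\frac{|t|}{\jb r}\Big)|K(t)(x,y)|\dd t<\infty,\qquad r=d(x,y),
$$
and let $\V^k$ consist of the kernels whose time derivatives of order at most $k$ are in $\V$. By Lemma \ref{threeG},
\be\lb{product}
\|K_1*\varpi K_2\|_\V\les\|K_1\|_\V\|K_2\|_\V\int_0^\infty\jb s\varpi(s)\dd s.
\ee
The singularity in (\ref{smoothed}) is locally integrable. Writing $S_0*K=(\phi*S_0)*(1+\partial_t)^{n+2}K$, we therefore also have
\be\lb{product2}
S_0*w\V^{n+3}\subset\V^1.
\ee

\begin{proposition}\lb{sine}
Suppose that zero is regular. Then $R(\lambda):L^2_{comp}\to L^2_{loc}$ extends continuously to real $\lambda$. There it equals $\hat S(\lambda)$, where $S=S_0+S_1$ and $S_1\in\V^1$.
\end{proposition}
\begin{proof}
By (\ref{Ebound}), $E\in w\V^{n+3}$. Let $B$ be a large ball centered at $o$ and put $E_{out}=1_{B^c}E$. By (\ref{product}), $\sum_{k\ge1}E_{out}^{*k}$ converges in $w\V^{n+3}$. Set
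$$
Q=S_0*(I-E_{out})^{-1},\qquad K=1_BE*(I-E_{out})^{-1}.
$$
Then
\be\lb{QK}
\Box Q=I-K,\qquad Q-S_0\in\V^1,\qquad K\in1_B\V^{n+3}.
\ee
These kernels are supported in $t\ge r$, so $\hat Q(\lambda)$ maps $L^2_{comp}$ to $L^2$ when $\Im\lambda>0$. Let $K_B$ be the restriction of $K$ to $B\times B$. Since $H$ is essentially self-adjoint,
\be\lb{res}
R=\hat Q+\hat Q1_B(I-\hat K_B)^{-1}\hat K
\ee
whenever $I-\hat K_B(\lambda)$ is invertible on $L^2(B)$. The operator $\hat K_B(\lambda)$ is compact, continuous in $\Im\lambda\ge0$, and tends to zero at infinity. So it remains to arrange invertibility at a given $\lambda_0\in\R$.

Consider the solutions $v\in L^2_{loc}$ of $v=\hat K(\lambda_0)^tv$. They are determined by their restrictions to $B$, so they form a space of the same finite dimension as $\ker(I-\hat K_B(\lambda_0))$. They are $O(e^{-\rho|x|})$, and they satisfy $v=\hat E(\lambda_0)^tv$ because $K=1_BE+K*E_{out}$. By Lemma \ref{rellich} if $\lambda_0\ne0$, and by hypothesis if $\lambda_0=0$, no nonzero one solves $(H-\lambda_0^2)v=0$.

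Given a basis $v_i$ of these solutions, we can thus find $\phi_l\in C_c^\infty$ with $\int v_i(H-\lambda_0^2)\phi_l=\delta_{il}$. Choose test functions $\psi_l$ dual to a basis of $\ker(I-\hat K_B(\lambda_0))$, and $\chi\in C_c^\infty(0,\infty)$ with $\hat\chi(\lambda_0)=1$. Add $\chi(t)\sum_l\phi_l(x)\psi_l(y)$ to $Q$, change $K$ accordingly, and enlarge $B$ to contain the supports. This preserves (\ref{QK}) and (\ref{res}).

The new $I-\hat K_B(\lambda_0)$ is injective. Indeed, if it annihilates $f$, pairing with $v_i$ gives $\int\psi_if=0$ for all $i$. Then $f$ lies in the old kernel, so $f=0$. By the Fredholm alternative, (\ref{res}) holds near $\lambda_0$, which proves the continuity.

We now apply Wiener's argument. For kernels on $B\times B$ let $\|A\|_0=|B|\sup_{x,y}\int|A|\dd t$. This norm is submultiplicative, and $\|tA^{*k}\|_0\le k\|tA\|_0\|A\|_0^{k-1}$. So $\sum_{k\ge1}A^{*k}$ converges in $\V$ if $A\in\V$ and $\|A\|_0<1$. Let $\varphi$ be a cutoff equal to $1$ near $0$. The kernels with Fourier transforms
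$$
\varphi\Big(\frac{\lambda-\lambda_0}\delta\Big)(I-\hat K_B(\lambda_0))^{-1}\big(\hat K_B(\lambda)-\hat K_B(\lambda_0)\big),\qquad(1-\varphi(\delta\lambda))\hat K_B(\lambda)
$$
belong to $\V$ and have $\|\cdot\|_0$ norm $O(\delta)$. This is because $\|tK_B\|_0$ and $\|\partial_tK_B\|_0$, respectively, are finite.

Hence near each point of $\R\cup\{\infty\}$, the function $(I-\hat K_B)^{-1}-I$ agrees with the Fourier transform of an element of $\V$. By (\ref{product})--(\ref{res}), $R-\hat S_0$ agrees there with the Fourier transform of an element of $\V^1$. A finite partition of unity completes the proof.
\end{proof}

\section{Integrable perturbations in three dimensions}
In this section $n=3$ and (\ref{small}) holds. Integrating along geodesics gives $q_1\les\epsilon$ pointwise. So the curvature is negative, and $m=I+O(\epsilon)$.

We continue $R_0$ to $\Im\lambda>-1$ with uniform bounds, by means of a parametrix
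$$
Q(\lambda)(x,y)=\frac{e^{i\lambda r}}{4\pi\sinh r}\,b(r,\omega).
$$
If $b$ is Lipschitz and equals $1$ at $y$, then (\ref{polar}) gives $(H_0-\lambda^2)Q=I-E$, where now
\be\lb{F}
E=\frac{e^{i\lambda r}}{4\pi\sinh^3r}F,\qquad F=\mc Lb:=\sinh^2r\,(b''+2i\lambda b')+\nu\big(b'+(i\lambda-\coth r)b\big)+\Delta_hb,
\ee
and $\nu=\sinh^2r\,\beta$. The parametrix of \cite{Bec} corresponds to $b=\Theta^{-1/2}$. For that choice $\Delta_hb$ need not decay in $r$, which causes the loss. Removing this term costs two more derivatives, so we first smooth $b$ at the scale $|\lambda|^{-1/2}$.

\subsection{Estimates on geodesic spheres}
Cover the strip $-1<\Im\lambda<3$ by the regions
$$
\Lambda_0=\{|\Re\lambda|<4\},\qquad\Lambda_j=\{4^{j-1}<|\Re\lambda|<4^{j+1}\}\quad(j\ge1).
$$
Put $\sigma=2^{-j}e^{-r}$ and $P=P_j(r)=\exp(\sigma^2\Delta_{\S^2})$. Write $\|\cdot\|_p$ for the $L^p(\S^2)$ norm and $\|\cdot\|_*$ for the $W^{2,1}(\S^2)$ norm. The space $W^{2,1}(\S^2)$ is an algebra, it acts on $W^{1,1}\subset L^2$ by multiplication, and $\|u\|_\infty+\|\partial u\|_2\les\|u\|_*$.

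For a family of functions on $\S^2$ depending on $j$ and on $\lambda\in\Lambda_j$, let
$$
[u]=[u]_r=\sup_j\sup_{\lambda\in\Lambda_j}\|u\|_1+\sum_j\sigma\sup_{\lambda\in\Lambda_j}\|u\|_2.
$$
For a fixed family, this norm decreases as $r$ grows.

\begin{lemma}\lb{besov}
If $u$ is independent of $j$ and $\lambda$, and $k\ge2$, then
$$
[\sigma^{-2}(1-P)u]+[\sigma^{k-2}\partial^kPu]+\sum_j\|(P_{j+1}-P_j)u\|_\infty\les\|u\|_*.
$$
\end{lemma}
\begin{proof}
The $L^1$ bounds are standard properties of the heat kernel. Let $u_\mu$ denote the Littlewood--Paley piece of $u$ at dyadic frequency $\mu$. By the spectral theorem and Bernstein's inequality, $u_\mu$ contributes $O(\mu\|u_\mu\|_2)$ to each of the sums over $j$. So it suffices to know that $W^{2,1}(\S^2)\subset B^1_{2,1}(\S^2)$.

This follows in charts from $W^{1,1}(\R^2)\subset\dot B^0_{2,1}(\R^2)$, which by the coarea formula need only be checked on indicator functions. If a bounded set $A$ has perimeter $p$, then $\|(1_A)_\mu\|_{L^2}\les\min((p/\mu)^{1/2},\mu|A|)$ and $|A|\les p^2$. The sum over $\mu$ is therefore $O(p)$.
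\end{proof}

Below, $\alpha$ stands for nonnegative functions of $r$ with $\int_0^\infty\alpha\les\epsilon$. They may depend on $y$ and change from line to line. This class is preserved by convolution with $e^{-r}1_{r>0}$.

By (\ref{small}), $e^{2r}\|q_2\|_1\le\alpha$; for $r\le1$ we use the $L^1(\Gamma)$ norm. Lemma \ref{angular} then gives
$$
\|\mc A_1\|_*+e^r\|\mc A_1\|_{W^{1,1}}+[e^{2r}\mc A_1]+[e^{2r}\mc A_1']\le\alpha,
$$
and $\|\mc A_1\|_*\les\epsilon+r^2\alpha$ for $r\le1$. Insert these bounds in (\ref{volterra}), (\ref{mprime}) and the identity $\nu'=-\sinh^2r\,\tr\big(\mc A_1+(m'm^{-1})^2\big)$. For $r\le1$ we get
\be\lb{near}
\|m'\|_*+\|\beta\|_*\les\epsilon r,\qquad|\partial_r^k\nu|\les\epsilon r^{3-k}\quad(k\le2),
\ee
and for all $r$
\be\lb{far}\begin{gathered}
\|m-I\|_*+[\sinh^2r\,m']+[\nu]+[\partial^2m]\les\epsilon,\\
\|m'\|_*+\|m''\|_*+\|\beta\|_*+\|\beta'\|_*+e^r\|\beta\|_{W^{1,1}}+[\nu']+[\nu'']\le\alpha.
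\end{gathered}\ee
For $[\partial^2m]$ we interpolated between the $L^1$ bound and the bound $|\partial^2m|\les\epsilon e^{2r}$ of Lemma \ref{angular}.

\subsection{The amplitude}
\begin{proposition}\lb{amplitude}
For each $j$ there is an amplitude $b=b_0^j+b_1^j$, analytic in $\lambda\in\Lambda_j$ and equal to $1$ at $y$, with $b_0^j$ independent of $\lambda$, such that
\be\lb{bbounds}
|b|+|\nabla b|\les1,\qquad\sum_j|b_0^{j+1}-b_0^j|\les1,\qquad|b_1^j|\les4^{-j}1_{r\ge1},
\ee
and $F=\mc Lb$ satisfies
\be\lb{Fbound}
\int_0^\infty(1+r^{-3/2})\big([F']+(1+r^{-1})[F]\big)\dd r\les\epsilon.
\ee
\end{proposition}
\begin{proof}
Put $\zeta=i\lambda-1$. For $j\ge1$ let $b_0=e^f$, where $f=-\frac12\int_0^rP(s)\beta(s)\dd s$. Then $\mc Lb_0=F_0+\Psi$, with
$$
F_0=b_0\Big((i\lambda-\coth r)(1-P)\nu-\tfrac12(P\nu)'+\tfrac14P\nu\,(P\beta-2\beta)\Big),\qquad\Psi=\Delta_hb_0.
$$
For $j=0$ let $b_0=1$, so that $\mc Lb_0=F_0+\Psi$ with $F_0=(1-\coth r)\nu$ and $\Psi=\zeta\nu$. The factor $\zeta$ will cancel a pole at $\lambda=-i$. We claim that
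\be\lb{claim}
[F_0]+[F_0']+[\Psi']+[\sigma\partial\Psi]\le\alpha,\qquad[\Psi]+e^{-2r}|\Psi|\les\epsilon.
\ee

For $j=0$ this follows from (\ref{near}) and (\ref{far}). For $j\ge1$, the bounds on $F_0$ and $F_0'$ follow from these and Lemma \ref{besov}, since $P'=-2\sigma^2\Delta_{\S^2}P$ and $|\lambda|\sinh^2r\les\sigma^{-2}\min(1,r^2)$.

To estimate $\Psi$, note that $\sigma(r)=e^{s-r}\sigma(s)$. Lemmas \ref{angular} and \ref{besov} and (\ref{far}) give
$$\begin{gathered}
\|f\|_*+[\partial^2f]+e^{-r}|\partial f|+e^{-2r}|\partial^2f|\les\epsilon,\\
\|f'\|_*+[\partial^2f']+[\sigma\partial^3f]+\sigma\|\partial^2f\|_2+\sigma\|\partial f\|_\infty\le\alpha.
\end{gathered}$$
Let $v=(\partial m,\partial f)$. Then $\|v\|_2+e^{-r}\|v\|_\infty\les\epsilon$, so $[uv]\les\epsilon\sup_j\|u\|_2$. Also $[\partial v]\les\epsilon$ and $\|v'\|_2\le\alpha$. With coefficients that are smooth functions of $(m,f)$, we have schematically
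$$\begin{gathered}
\Psi=\partial^2f+v\,\partial f,\qquad\Psi'=\partial^2f'+vv'+(m',f')(\partial^2f+vv),\\
\partial\Psi=\partial^3f+v\,\partial^2f+(\partial v+vv)\,\partial f.
\end{gathered}$$
Each term is covered by the preceding bounds, which proves (\ref{claim}).

For $r\le1$, the same formulas and (\ref{near}) give $[F_0']+[\Psi']\les\epsilon r+r^2\alpha$. Both $F_0$ and $\Psi$ vanish at $r=0$. Since $b_1$ will vanish for $r\le1$, this proves that part of (\ref{Fbound}).

Extend $\Psi$ by zero to $r<0$, choose $\eta\in C_c^\infty(1,2)$ with integral $1$, and set
$$
\tilde\Psi(r)=\int\eta(s)\Psi(r-s)\dd s,\qquad G=P\tilde\Psi,\qquad b_1=\zeta^{-1}e^{-2r}G.
$$
For $k\ge1$ one has $\|(1-P)u\|_p+\|(\partial_r^kP)u\|_p\les\sigma\|\partial u\|_p$. Moreover $\Psi-\tilde\Psi$ and $\partial_r^k\tilde\Psi$ are integrals of $\Psi'$ over $[r-2,r]$ against bounded weights. So (\ref{claim}) implies, for each $k\ge0$,
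\be\lb{G}
[\partial_r^kG]\les\epsilon,\qquad[\Psi-G]+[\partial_r^{k+1}G]+[\sigma\partial\partial_r^kG]+[\sigma^2\partial^2\partial_r^kG]\le\alpha.
\ee
The bounds on $G$ and its derivatives also hold for $4^jG/\zeta$. For $j\ge1$ this is because $|\zeta|\sim4^j$, and for $j=0$ because $\Psi/\zeta=\nu$. Now
$$
\mc Lb_1=(1-e^{-2r})^2\Big(-G+\frac{G'}2+\frac{G''-2G'}{4\zeta}\Big)+\nu\big(b_1'+(i\lambda-\coth r)b_1\big)+\frac{e^{-2r}}\zeta\Delta_hG.
$$
Let $r\ge1$. The first term differs from $-G$ by a function of norm at most $\alpha$. The second has norm $\les\epsilon\|\beta\|_\infty\le\alpha$. The third has norm at most $\alpha$ by (\ref{G}), since $4^{-j}e^{-2r}=\sigma^2$ and $\sigma|\partial m|\les1$. The radial derivatives are estimated in the same way, using $\|\beta'\|_\infty\le\alpha$ and $\sigma|\partial m'|\les1$. Hence
$$
F=F_0+(\Psi-G)+(\mc Lb_1+G)
$$
satisfies $[F]+[F']\le\alpha$ for $r\ge1$. This proves (\ref{Fbound}).

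Finally, $|f|+|f'|+|\partial f|/\sinh r\les\epsilon$, and $|G|+|G'|+\sigma|\partial G|\les e^{2r}$, with the same bound for $4^jG/\zeta$. Together with the last estimate of Lemma \ref{besov}, these give (\ref{bbounds}).
\end{proof}

\subsection{The resolvent}
\begin{lemma}\lb{osc}
For these amplitudes, uniformly in $y$,
$$
\sum_j\ \sup_{\lambda\in\Lambda_j}\ \sup_x\Big|\int_{\mc M}Q(\lambda)(z,x)E(\lambda)(z,y)\dd z\Big|\les\epsilon.
$$
The integral of the absolute value is bounded uniformly in $x,y,\lambda$.
\end{lemma}
\begin{proof}
Let $z=\exp_y(r\omega)$, $d=d(x,z)$ and $\tau=\Re\lambda$. The integral has the form $\iint e^{i\tau(r+d)}c\tilde F\dd r\dd\omega$, where $\tilde F=e^{-r\Im\lambda}\Theta F/\sinh r$. By (\ref{bbounds}), $|c|\les1+d^{-1}$ and $|c'|\les1+d^{-2}$.

Divide $(0,\infty)$ into intervals $\mc I$, dyadic below $1$ and of unit length above $1$. Fix $\omega$. For dyadic $D\le|\mc I|$, consider the part of $\mc I$ where $D/2<\min(d,|\mc I|)\le D$. Since $d$ is convex in $r$, this part consists of at most two intervals, of length $O(D)$. On them $c$ has size and variation $O(1/D)$, and $(r+d)'=1-\cos\vartheta$ is monotone. Here $\vartheta$ is the angle at $z$ between $\partial_r$ and the segment $zx$.

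Let $\theta$ be the angle at $y$ between $z$ and $x$. We claim that
\be\lb{angle}
\vartheta\gtrsim\min(1,\theta\sinh r/D).
\ee
We may assume $\vartheta\le\pi/3$. By convexity of $r$, the angle with $\partial_r$ decreases along the segment $zx$. So (\ref{polar}) gives
$$
\theta\les\int_0^d\frac{\vartheta\dd s}{\sinh(r+s/2)}\les\frac{\vartheta\min(1,d)}{\sinh r}.
$$
Also $\theta\le\vartheta$, because the angles of a triangle add up to at most $\pi$. These two bounds prove (\ref{angle}).

Furthermore $\theta\sinh r\les D$ unless $D\sim1$. This follows from (\ref{polar}) if $D\le|\mc I|/4$, and is trivial if $D\sim r\le1$. The first derivative test now bounds the integral of $e^{i\tau(r+d)}c$ over any subinterval of $\mc I$ by a multiple of
$$
4^{-j}+\sum_{D\le|\mc I|}\min\Big(1,\frac{4^{-j}D}{\theta^2\sinh^2r}\Big)\les4^{-j}+\log\Big(1+\frac{4^{-j}|\mc I|}{\theta^2\sinh^2r}\Big),
$$
where $r$ is any point of $\mc I$. With $j$ replaced by $0$, this also bounds the integral of $|c|$.

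The $L^2(\S^2)$ norm of the logarithm is $\les\sigma(1+r^{-1/2})$. Inserting $\tilde F$ costs its supremum plus its variation on $\mc I$, which is
$$
\les\int_{\mc I}(1+r^{-1})\big(|F'|+(1+r^{-1})|F|\big)\dd r.
$$
Integrate in $\omega$, using Cauchy--Schwarz for the logarithm. Then sum over $\mc I$ and $j$ and apply (\ref{Fbound}).
\end{proof}

Let $\mathfrak A$ be the space of functions on $\R$ of the form $\hat\mu+u$, where $\mu$ is a finite measure. Its norm is the infimum of $\|\mu\|+\sum_j\sup_{\Lambda_j\cap\R}|u|$. This is a Banach algebra under multiplication.

\begin{proposition}\lb{strip}
One has $H\ge0$. The kernels of $R_0$ and $R$ continue analytically to $-1<\Im\lambda<3$, where they are $O(1+r^{-1})$. Uniformly for $0<a<1$ and almost all $x,y$,
\be\lb{difference}
\|R(\cdot-ia)(x,y)-R(\cdot+ia)(x,y)\|_{\mathfrak A}\les1.
\ee
\end{proposition}
\begin{proof}
By (\ref{F}) and (\ref{Fbound}), $\sup_y\int|E(z,y)|\dd z\les\epsilon$. So $Q(I-E)^{-1}$ is analytic on each $\Lambda_j$. For $\Im\lambda>0$ the operator $Q$ maps $L^1$ to $L^2$, and therefore $Q(I-E)^{-1}=R_0$. It follows that the continuations agree on overlaps and have symmetric kernels. It also follows that $H_0$ has no spectrum in $(-9,0)$. Since $H_0\ge-1$, we get $H_0\ge0$.

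By symmetry, $R_0(x,z)=\int Q(z,x')\dd\mu_x(x')$, where $\mu_x=(I-E)^{-1}\delta_x$ has total variation at most $2$. Insert this in $R_0=Q+R_0E$. Lemma \ref{osc} and (\ref{bbounds}) give, on $\Lambda_j$,
$$
\Big|R_0(\lambda)(x,y)-\frac{e^{i\lambda r}}{4\pi\sinh r}b_0^j\Big|\le\epsilon_j(y),\qquad\sum_j\epsilon_j(y)\les1.
$$

Take $\varphi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and let $\varphi_j$ be the partition of unity with partial sums $\varphi(4^{-j}\tau)$. By (\ref{bbounds}),
$$
\sum_j\varphi_j(\tau)b_0^j=1+\sum_j\big(1-\varphi(4^{-j}\tau)\big)(b_0^{j+1}-b_0^j)
$$
is the Fourier transform of a measure of bounded norm. Thus $\|R_0(\cdot\pm ia)(x,y)\|_{\mathfrak A}\les1+r^{-1}$. Since $\sinh(ar)\le\sinh r$, (\ref{difference}) holds for $R_0$.

We now add the potential. Schur's test gives $\||V|^{1/2}R_0(i\kappa)|V|^{1/2}\|_{L^2\to L^2}\les\epsilon$ for $0<\kappa<3$. Hence $|V|\le C\epsilon H_0$ as forms, and the form sum $H$ is nonnegative. By the triangle inequality,
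$$
\int\Big(1+\frac1{d(x,z)}\Big)|V(z)|\Big(1+\frac1{d(z,y)}\Big)\dd z\les\|V\|_{\tilde\K}\Big(1+\frac1{d(x,y)}\Big).
$$
So the Born series for $R$ converges in the whole strip, with the stated bound. Finally,
$$
R(\lambda)-R(\bar\lambda)=(I+R_0(\lambda)V)^{-1}\big(R_0(\lambda)-R_0(\bar\lambda)\big)(I+VR_0(\bar\lambda))^{-1}.
$$
Expanding both inverses and taking $\mathfrak A$ norms under the integrals gives (\ref{difference}).
\end{proof}

\section{From propagator estimates to decay estimates}
In the setting of Proposition \ref{sine} or of Proposition \ref{strip}, let $S$ be the inverse Fourier transform of $R|_\R$. Stone's formula reads $\Phi(H)P_+=\frac1{\pi i}\int_\R\Phi(\lambda^2)R(\lambda)\lambda\dd\lambda$. So for an odd Schwartz function $k$,
\be\lb{stone}
\Phi(H)P_+=\int_\R k(s)S(s)\dd s,\qquad\text{where }\ \Phi(\lambda^2)=\int_0^\infty k(s)\frac{\sin s\lambda}\lambda\dd s.
\ee
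For $t>0$, the function $\Phi(\lambda^2)=\cos(t\lambda)/(\lambda^2+4)$ corresponds to the odd extension of
$$
k_t(s)=\begin{cases}-e^{-2t}\sinh2s,&0<s<t,\\ e^{-2s}\cosh2t,&s>t.\end{cases}
$$
To use (\ref{stone}) for $k_t$, we average in $t$ against an approximate identity and pass to the limit in the resulting bounds.

\subsection{Sufficiency in Theorem \ref{thm1}}
\begin{proof}[Proof that (a) implies (\ref{kernel}) and (\ref{wave})]
For $\Re z>0$, (\ref{stone}) gives
$$
e^{-zH}P_+=\frac1{2\sqrt\pi z^{3/2}}\int_\R se^{-s^2/4z}\big(S_0(s)+S_1(s)\big)\dd s.
$$
The Laplace transform of $\chi_+^{k-\rho}\psi_k$ at $\mu$ is $O(\jb\mu^{\rho-1})$ for $\Re\mu\ge0$. By (\ref{conormal}), with $\mu=\jb r/4z$, the contribution of $S_0$ is
$$
\les|z|^{-3/2}\jb re^{-\rho r}\big(1+\jb r/|z|\big)^{\rho-1}.
$$
Since $S_1\in\V^1$, its contribution is $\les|z|^{-3/2}\jb re^{-\rho r}$. Integrating by parts shows that it is also $\les|z|^{-1/2}e^{-\rho r}$. As $\rho-1\ge-1$, the smaller of these two bounds is controlled by the bound for $S_0$. Letting $z\to-it$ proves (\ref{kernel}).

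If $n=3$, then $S$ is a measure in $s$, with $\int|s||S(s)(x,y)|\dd s\les\jb re^{-r}$. Since $|k_t(s)|\le|s|/t$, we obtain $\|\cos(t\sqrt H)P_+f\|_{L^\infty}\les t^{-1}\|(H+4)f\|_{L^1}$. This proves (\ref{wave}).
\end{proof}

\subsection{Necessity in Theorem \ref{thm1}}
\begin{proof}[End of the proof of Theorem \ref{thm1}]
Assume (b), and let $\gamma:[0,r]\to\mc M$ be any unit speed geodesic, minimizing or not. We test (\ref{kernel}) on a Gaussian beam along $\gamma$.

Let $\mc A=\Rm(\cdot,\dot\gamma)\dot\gamma$, an $n\times n$ matrix in a parallel frame. For $\delta>0$ solve
$$
\ddot{\mc Y}+\mc A\mc Y=0,\qquad\mc Y(0)=-i\delta I,\qquad\dot{\mc Y}(0)=I.
$$
Conservation of Wronskians shows that $\mc Y$ is invertible and that $\dot{\mc Y}\mc Y^{-1}$ is symmetric with positive imaginary part. The Gaussian
$$
U(\tau,Y)=(\det\mc Y(\tau))^{-1/2}\exp\big(\tfrac i2\dot{\mc Y}\mc Y^{-1}Y\cdot Y\big)
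$$
solves $2i\partial_\tau U=-\Delta_YU+(\mc AY\cdot Y)U$, and $\|U(0)\|_{L^1}=(2\pi)^{n/2}$.

In Fermi coordinates $(s,x')$ along $\gamma$, one has $g^{ss}=1+\mc Ax'\cdot x'+O(|x'|^3)$. The other coefficients are Euclidean up to $O(|x'|^2)$. For small $\hbar>0$ let
$$
u(t)=e^{i(s/\hbar-t/\hbar^2)}U\big(\tau,\hbar^{-1/2}(s-\tau,x')\big),\qquad\tau=2t/\hbar,
$$
cut off to a small ball around $\gamma(\tau)$. Then $\|(i\partial_t-H)u\|_{L^2}\les\hbar^{-1/2}\|u(0)\|_{L^2}$ for $0\le\tau\le r$. Also $\|(1-P_+)u(0)\|_{L^2}\le\|(\hbar^2H-1)u(0)\|_{L^2}=o(\|u(0)\|_{L^2})$.

Thus at $t=\hbar r/2$, the function $e^{-itH}P_+u(0)$ equals $u(t)$ up to a relative error $o(1)$ in $L^2$. Bound it near $\gamma(r)$ by (\ref{kernel}), rescale to the variable $Y$, and let $\hbar\to0$. With $d=d(\gamma(0),\gamma(r))$, this gives
$$
|\det\mc Y(r)|^{-1/2}\les r^{-n/2}\jb d^\rho e^{-\rho d},
$$
uniformly in $\gamma,r,\delta$. As $\delta\to0$, $\det\mc Y(r)\to r\det T(r,0)$. So there are no ordinary conjugate points. This conclusion uses only the $L^1\to L^\infty$ bound for small times.

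Consequently $d=r$, and the last display becomes $\det m\gtrsim1$. Since $m$ is bounded, so is $m^{-1}$. By Lemma \ref{jacobi} there are no conjugate points, even at infinity.

Next we show that the negative spectrum of $H$ is finite. Let $\psi$ be a smooth positive function equal to $a^{-1/2}$ for $|x|\ge1$, and let $W=H\psi/\psi$, as in (\ref{W}). For test functions $u$,
$$
\jb{H\psi u,\psi u}=\int(|\nabla u|^2+W|u|^2)\psi^2.
$$
Outside the unit ball $\psi^2dx=dr\,d\omega$, and $|u(r)|^2\le2|u(L)|^2+2r\int_L^\infty|u'|^2$ on each ray, for $r\ge L$. Choose $L$ so that $\int_L^\infty rw$ is small. By the trace inequality, the form is then bounded below by $\int_{B(o,L)}(C^{-1}|\nabla u|^2-C|u|^2)$. This is nonnegative on a subspace of finite codimension.

Suppose now that $Hv=0$ and $|v|\les e^{-\rho|x|}$. Elliptic estimates give the same bound for $\nabla v$. Let $\chi_L=\chi(|x|/L)$, where $\chi$ is a cutoff equal to $1$ near $0$, and let $v_L=\chi_Lv$. Then
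\be\lb{cutoff}
\jb{Hv_L,v_L}=\int|\nabla\chi_L|^2|v|^2\les L^{-1},\qquad\|Hv_L\|_{L^2}^2\les L^{-1}.
\ee
Since the negative spectrum is finite, $(1-P_+)v_L\to0$ in $L^2$, and hence $H^{1/2}P_+v_L\to0$.

Let $f\in C_c^\infty$. By (b), the spectral measure of $P_+f$ has Fourier transform $O(\jb t^{-3/2})$. It therefore has a $C^{1/2}$ density, which vanishes on the negative axis. So $P_+f$ is in the domain of $H^{-1/2}$, and
$$
|\jb{f,v}|=\lim_{L\to\infty}|\jb{H^{-1/2}P_+f,H^{1/2}P_+v_L}|=0.
$$
Thus $v=0$, which proves (a).

Finally, suppose that the curvature is at most $-1$ and $V\ge0$. Then $\beta\ge0$, so $H\cosh^{-\rho}|x|\ge\rho(\rho+1)\cosh^{-\rho-2}|x|$. This positive supersolution gives $H\ge\rho(\rho+1)\cosh^{-2}|x|$ as forms. Hence $P_+=I$, and zero is regular by (\ref{cutoff}).
\end{proof}

\subsection{Failure at the borderline}
\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\psi''=(1-\epsilon w)\psi$, $\psi(0)=0$, $\psi'(0)=1$, and put $g=dr^2+\psi^2d\omega^2$. The radial and tangential curvatures are
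$$
-1+\epsilon w\qquad\text{and}\qquad-1+\epsilon\psi^{-2}\int_0^rw\,(\psi^2)'\dd s.
$$
The ratio $\psi'/\psi$ is at least $1/2$, and it is bounded with all its derivatives for $r\ge1$. This gives the bounds on $\nabla^k\Rm_1$ for $r\ge1$. Near the origin they follow from smooth dependence on $\epsilon$.

On radial functions, multiplication by $\psi$ conjugates $H$ to $-\partial_r^2-\epsilon w$ with the Dirichlet condition. Hardy's inequality gives $H\ge1/(8r^2)$. Since $\psi\le\sinh r$, the first estimate in (\ref{cutoff}) still holds, so zero is regular. Thus (a) holds.

Let $f\ge0$ be a nonzero radial test function supported in $r\le1$. If the $|t|^{-3/2}$ estimate held, the spectral measure of $f$ would have density $O(E^{1/2})$ at energy $E$. This would imply $\kappa\|(H+\kappa^2)^{-1}f\|_{L^2}^2\les1$.

The free Dirichlet resolvent $G_\kappa=(-\partial_r^2+\kappa^2)^{-1}$ has kernel at least $\min(r,s)e^{-\kappa\max(r,s)}$. The Born series converges by Hardy's inequality, and its terms are positive. So for small $\kappa$ and $1/\kappa\le r\le2/\kappa$,
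$$
\psi\,(H+\kappa^2)^{-1}f\ge G_\kappa\,\epsilon w\,G_\kappa(\psi f)\gtrsim\epsilon\int_1^{1/\kappa}sw(s)\dd s.
$$
The last integral diverges as $\kappa\to0$, a contradiction.
\end{proof}

\subsection{Exponential decay without loss}
\begin{proof}[Proof of Theorem \ref{thm2}]
Let $1/2\le a<1$. By Proposition \ref{strip} and a shift of contour, $\sinh(as)S(s)(x,y)$ has Fourier transform $\frac12\big(R(\tau-ia)-R(\tau+ia)\big)(x,y)$. This is bounded in $\mathfrak A$.

The even function $\psi_t(s)=k_t(s)/\sinh(as)$ is monotone on $(0,t)$ and on $(t,\infty)$. Its supremum, total variation and $L^1$ norm are all $O(1/\sinh at)$. In particular $\int_{\Lambda_j\cap\R}|\hat\psi_t|\les1/\sinh at$ for every $j$. By (\ref{stone}) and the definition of $\mathfrak A$,
$$
\Big|\frac{\cos(t\sqrt H)}{H+4}(x,y)\Big|\les\frac1{\sinh at}.
$$
The constant is independent of $a$, so we may let $a\to1$.

Finally, $\|VR_0(2i)\|_{L^1\to L^1}\les\|V\|_{\tilde\K}$ by Proposition \ref{strip}. Hence $\|(H+4)f\|_{L^1}\les\|f\|_{L^1}+\|\Delta f\|_{L^1}$. This proves the theorem for test functions, and the general case follows by density.
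\end{proof}

\end{document}
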